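\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\QH}{\boldsymbol{G\,(\mathbb{H})}}
\newcommand{\lc}{\langle}
\newcommand{\rc}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
A theorem of Ivanov, Minchev and Vassilev states that every seven dimensional quaternionic contact Einstein manifold has constant qc-scalar curvature. We show that this statement is false. One counterexample is verified directly from the definitions, and compact ones are given on the seven dimensional sphere. We then give a short proof that the statement holds on every connected manifold which is not locally qc-conformally flat. Finally, all exceptions are determined locally.
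\end{abstract}

\title[Quaternionic contact Einstein manifolds in dimension seven]{The scalar curvature of quaternionic contact Einstein manifolds in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures were introduced by Biquard \cite{Biq} as conformal infinities of quaternionic K\"ahler metrics. A qc manifold has a canonical connection, and it is called qc-Einstein when the horizontal Ricci tensor of this connection is pure trace. The basic examples are the 3-Sasakian manifolds and the quaternionic Heisenberg groups. Ivanov, Minchev and Vassilev proved in \cite{IMV} that the qc-Einstein condition amounts to the vanishing of the torsion endomorphism. They also showed that it forces the qc-scalar curvature $Scal$ to be constant in dimensions eleven and higher \cite[Theorem 4.9]{IMV}. The main theorem of their later paper \cite[Theorem 1.1]{IMV3} asserts the same in dimension seven.

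The aim of the present work was a simpler proof of that theorem. No proof of it at full strength is possible, because the theorem is false as stated.

\begin{thrm}\label{t:main}
There exist connected seven dimensional qc-Einstein manifolds of non-constant qc-scalar curvature.
\begin{enumerate}[a)]
\item On $\{(r,x,y)\in\mathbb R\times\mathbb R^3\times\mathbb R^3: r>0\}$ the 1-forms
\begin{equation}\label{example}
\eta_i=dx_i+r^2\,(dy_i+2x_j\,dx_k),\qquad (i,j,k)\ \text{a cyclic permutation of}\ (1,2,3),
\end{equation}
define a qc-Einstein structure with $Scal=-144\,r^2$.
\item Let $\eta$ be the standard 3-Sasakian structure of the unit sphere $\{|q_1|^2+|q_2|^2=1\}\subset\mathbb H^2$. For $0<\varepsilon<1$ the structure $(1+\varepsilon\re q_1)^{-1}\eta$ is qc-Einstein with
\[
Scal=48-\frac{36\,\varepsilon^2|q_2|^2}{1+\varepsilon\re q_1}.
\]
\end{enumerate}
\end{thrm}

Both examples satisfy Duchemin's condition \eqref{reeb}, so they are qc manifolds in exactly the sense of \cite{IMV3}. For part a) we write down the Biquard connection and compute its curvature, without using any curvature formula from the literature.

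The rest of the paper determines how much of \cite[Theorem 1.1]{IMV3} is true. Let $W^{qc}$ be the qc-conformal curvature tensor of \cite{IV}.

\begin{thrm}\label{t:const}
Let $M$ be a connected seven dimensional qc-Einstein manifold.
\begin{enumerate}[a)]
\item $Scal$ is constant if and only if the vertical distribution is integrable.
\item If $W^{qc}\ne0$ at some point, that is, if $M$ is not locally qc-conformally flat, then $Scal$ is constant.
\end{enumerate}
\end{thrm}

Much of the credit for Theorem~\ref{t:const} belongs to earlier work. The ``only if'' part of a) is in \cite[Theorem 4.9]{IMV}, and both directions can be read off from \cite[Theorem 3.1]{IV}. The vanishing of $W^{qc}$ at points where the horizontal gradient of $Scal$ is non-zero is the first half of the argument in \cite{IMV3}, and we follow that paper in studying the Hessian of $Scal$. However, we replace its calculation of curvature components and its appeal to Kulkarni's theorem by one observation: an endomorphism of $\mathbb H$ which is quaternion linear and has a non-trivial kernel is zero. We also add a unique continuation argument, which carries the conclusion to all of $M$.

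It remains to treat the flat conformal class. Let $\QH=\mathbb H\times\im\mathbb H$ be the quaternionic Heisenberg group, with coordinates $(q,w)$ and standard structure $\tilde\Theta=\frac12(dw-q\,d\bar q+dq\,\bar q)$. Put $p=|q|^2-w$, and let $z$ be the row vector $(1,q,p)$.

\begin{thrm}\label{t:flat}
Let $h$ be a smooth positive function on a connected open subset of $\QH$.
\begin{enumerate}[a)]
\item The structure $\frac1{2h}\tilde\Theta$ is qc-Einstein if and only if $h=zKz^*$ for a constant quaternionic Hermitian $3\times3$ matrix $K$.
\item It is qc-Einstein with constant qc-scalar curvature if and only if $h=|\ell_1+q\ell_2+p\ell_3|^2$ for some constants $\ell_1,\ell_2,\ell_3\in\mathbb H$.
\end{enumerate}
\end{thrm}

Theorems \ref{t:const} and \ref{t:flat} describe all counterexamples locally, see Corollary~\ref{c:all}. They also locate the error in \cite{IMV3}. The last step of the proof there takes every qc-Einstein conformal factor to be of the form b), and so omits the remaining functions in a). We give the details at the end of Section~\ref{s:flat}.

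The examples have a well known CR analogue, which guided their construction. Hermitian forms give torsion-free pseudohermitian structures on the CR sphere whose scalar curvature is in general not constant. These correspond to Bochner--K\"ahler metrics, see \cite{Web,Br}.

\begin{conv}
The following notation is in force throughout.
\begin{enumerate}[a)]
\item $(i,j,k)$ stands for an arbitrary cyclic permutation of $(1,2,3)$, and $s,t\in\{1,2,3\}$.
\item $X,Y,Z,U$ are horizontal vectors, $\xi$ is vertical, and $A,B,C$ are arbitrary. The horizontal and vertical parts of $A$ are $[A]_H$ and $[A]_V$.
\item $\{e_0,e_1,e_2,e_3\}$ is an orthonormal frame of $H$, and a repeated $e_a$ is summed over this frame.
\item For 1-forms, $(\theta\wedge\theta')(A,B)=\theta(A)\theta'(B)-\theta(B)\theta'(A)$ and $d\theta(A,B)=A\theta(B)-B\theta(A)-\theta([A,B])$.
\end{enumerate}
\end{conv}

\section{Preliminaries}

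We state the definitions and the known facts that we use, for dimension seven only. No result of \cite{IMV3} is among them.

A qc structure on a seven dimensional manifold $M$ is a rank four distribution $H$ with a metric $g$, such that locally $H$ is the kernel of a triple of 1-forms $\eta=(\eta_1,\eta_2,\eta_3)$ with
\[
d\eta_s(X,Y)=2g(I_sX,Y).
\]
Here the $I_s$ are orthogonal complex structures on $H$ with $I_1I_2=-I_2I_1=I_3$. The triple $\eta$ is determined up to an $SO(3)$-valued function. As in \cite{D,IMV,IMV3}, the definition includes the existence of Reeb vector fields $\xi_1,\xi_2,\xi_3$, which are characterized by
\begin{equation}\label{reeb}
\eta_s(\xi_t)=\delta_{st},\qquad d\eta_s(\xi_t,X)+d\eta_t(\xi_s,X)=0.
\end{equation}
They span the vertical distribution $V$. We extend $g$ to $TM$ by declaring the $\xi_s$ orthonormal and orthogonal to $H$, and we put $\omega_s(A,B)=g(I_s[A]_H,[B]_H)$.

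By \cite{Biq,D} there is exactly one linear connection $\nabla$, the \emph{Biquard connection}, with the following properties, where $T$ denotes its torsion.
\begin{enumerate}[(i)]
\item $\nabla$ preserves $H$, $V$ and $g$, and for some 1-forms $\alpha_s$
\begin{equation}\label{der}
\nabla I_i=\alpha_k\otimes I_j-\alpha_j\otimes I_k,\qquad \nabla\xi_i=\alpha_k\otimes\xi_j-\alpha_j\otimes\xi_k.
\end{equation}
\item $T(X,Y)=-[X,Y]_V=2\sum_s\omega_s(X,Y)\xi_s$.
\item $X\mapsto T(\xi,X)$ is an endomorphism of $H$ orthogonal to $sp(1)\oplus sp(1)=so(H)$.
\end{enumerate}
The two summands of $so(H)$ are mutually orthogonal. One is spanned by the $I_s$, and the other consists of the skew-symmetric endomorphisms commuting with every $I_s$.

For a function $u$ we write $\nabla u$ for the horizontal gradient and $\nabla^2u(A,B)=(\nabla_Adu)(B)$, so that
\begin{equation}\label{ricci id}
\nabla^2u(A,B)-\nabla^2u(B,A)=-du(T(A,B)).
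\end{equation}
Since $H$ is bracket generating, a function with $\nabla u\equiv0$ is locally constant.

\subsection{The torsion and curvature of the Biquard connection}
Let $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and $R(A,B,X,Y)=g(R(A,B)X,Y)$. The qc-Ricci tensor, the qc-scalar curvature, its normalization $S$, and the Ricci 2-forms are
\[
Ric(X,Y)=R(e_a,X,Y,e_a),\qquad Scal=Ric(e_a,e_a)=24S,\qquad 4\rho_s(A,B)=R(A,B,e_a,I_se_a).
\]
On $H$ the endomorphism $R(A,B)-\sum_s\rho_s(A,B)I_s$ commutes with every $I_t$. The map $\xi_s\mapsto I_s$ is parallel by \eqref{der}, hence
\begin{equation}\label{Rxi}
R(A,B)\xi_i=2\rho_k(A,B)\xi_j-2\rho_j(A,B)\xi_k.
\end{equation}

The manifold is \emph{qc-Einstein} if $Ric=6Sg$ on $H$, where $S$ is allowed to be a function. By \cite[Theorem 3.12, Corollary 3.14 and Proposition 4.2]{IMV}, a qc-Einstein manifold satisfies
\begin{equation}\label{einstein}
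T(\xi,X)=0,\qquad T(\xi_i,\xi_j)=-S\xi_k-[\xi_i,\xi_j]_H,\qquad \rho_s(X,Y)=-S\omega_s(X,Y).
\end{equation}

\subsection{Conformal changes}
For a function $h>0$ the triple $\bar\eta=\frac1{2h}\eta$ is again a qc structure, with Reeb fields $2h\xi_s+I_s\nabla h$. We recall the transformation laws from \cite[Section 5]{IMV}, see also \cite[Section 3]{IMV2}. In dimension seven they say that the tensor $T^0=\frac14(Ric-6Sg)$ and the function $S$ change by
\[
\bar T^0=T^0+h^{-1}[\nabla^2h]_0,\qquad \bar S=2hS+\nabla^2h(e_a,e_a)-3h^{-1}|\nabla h|^2,
\]
where $[\,\cdot\,]_0$ is the symmetric trace-free part on $H$. Consequently, if $\eta$ is qc-Einstein, then $\bar\eta$ is qc-Einstein exactly when $h$ solves the \emph{linear} equation
\begin{equation}\label{hess}
\nabla^2h(X,X)=\lambda\, g(X,X)\quad\text{for some function }\lambda,
\end{equation}
and in that case
\begin{equation}\label{Sbar}
\bar S=2hS+4\lambda-3h^{-1}|\nabla h|^2.
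\end{equation}

A qc manifold is \emph{locally qc-conformally flat} if near each point it is isomorphic to an open subset of $\QH$ with a structure $\frac1{2h}\tilde\Theta$. By \cite[Theorem 1.2]{IV} this is equivalent to $W^{qc}=0$. On a qc-Einstein manifold, the formula for $W^{qc}$ in \cite[Proposition 4.2]{IV} reads
\begin{equation}\label{Wqc}
4W^{qc}(X,Y,Z,U)=g\Big(P(X,Y)Z+\sum_{s=1}^3P(I_sX,I_sY)Z,\ U\Big),
\end{equation}
where
\begin{equation}\label{P}
P(X,Y)Z=R(X,Y)Z-2S\big[g(Y,Z)X-g(X,Z)Y\big].
\end{equation}

\section{Proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of part a)]
Put $\sigma_i=dy_i+2x_jdx_k$, so that $\eta_i=dx_i+r^2\sigma_i$, and let
\[
e^0=r^{-2}dr,\qquad e^i=r^3\sigma_i .
\]
The forms $e^0,\dots,e^3,\eta_1,\eta_2,\eta_3$ are a coframe. Denote the dual frame by $e_0,\dots,e_3,\xi_1,\xi_2,\xi_3$, and abbreviate
\[
e^{ab}=e^a\wedge e^b,\qquad \eta_{jk}=\eta_j\wedge\eta_k,\qquad \phi_i=\eta_j\wedge e^k-\eta_k\wedge e^j .
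\]
From $dx_i=\eta_i-r^{-1}e^i$ we get $d\sigma_i=2\,dx_j\wedge dx_k=2r^{-2}(e^{jk}-r\phi_i+r^2\eta_{jk})$. Together with $dr=r^2e^0$ this gives $de^0=0$ and
\begin{equation}\label{streq}
\begin{aligned}
de^i&=3re^{0i}+2re^{jk}-2r^2\phi_i+2r^3\eta_{jk},\\
d\eta_i&=2(e^{0i}+e^{jk})-2r\phi_i+2r^2\eta_{jk}.
\end{aligned}
\end{equation}

\emph{The qc structure.} Let $g$ make $e_0,\dots,e_3$ orthonormal. Identify these vectors with the standard basis of $\mathbb H$, and let the $I_s$ be the left multiplications by the imaginary units. Thus $I_ie_0=e_i$, $I_ie_j=e_k$ and $\omega_i=e^{0i}+e^{jk}$. By \eqref{streq} we have $d\eta_i=2\omega_i$ on $H$, and
\[
d\eta_i(\xi_i,X)=0,\qquad d\eta_i(\xi_j,X)=-2re^k(X)=-d\eta_j(\xi_i,X).
\]
So \eqref{reeb} holds, and $\eta$ is a qc structure with Reeb fields $\xi_s$.

\emph{The connection.} Consider the 1-forms
\[
\gamma_s=3re^s,\qquad \beta_s=2r^2\eta_s-re^s,\qquad \alpha_s=\beta_s+\gamma_s=2r^2\eta_s+2re^s,
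\]
and define a connection by
\[
\nabla e_0=\sum_{s=1}^3\gamma_s\otimes e_s,\qquad
\nabla e_i=-\gamma_i\otimes e_0+\beta_k\otimes e_j-\beta_j\otimes e_k,\qquad
\nabla\xi_i=\alpha_k\otimes\xi_j-\alpha_j\otimes\xi_k .
\]
It preserves $H$, $V$ and $g$, so the coframe obeys the same formulas as the frame. Differentiating $\omega_i=e^{0i}+e^{jk}$ gives
\[
\nabla\omega_i=(\beta_k+\gamma_k)\otimes\omega_j-(\beta_j+\gamma_j)\otimes\omega_k,
\]
which is \eqref{der}. By \eqref{streq}, the components of the torsion are
\begin{align*}
e^0\circ T&=de^0-\textstyle\sum_s\gamma_s\wedge e^s=0,\\
e^i\circ T&=de^i+\gamma_i\wedge e^0+\beta_j\wedge e^k-\beta_k\wedge e^j
=de^i-3re^{0i}+2r^2\phi_i-2re^{jk}=2r^3\eta_{jk},\\
\eta_i\circ T&=d\eta_i+\alpha_j\wedge\eta_k-\alpha_k\wedge\eta_j
=d\eta_i+2r\phi_i+4r^2\eta_{jk}=2\omega_i+6r^2\eta_{jk}.
\end{align*}
Hence $T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s$ and $T(\xi,X)=0$. Conditions (i)--(iii) hold, so $\nabla$ is the Biquard connection.

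\emph{The curvature.} After restriction to $H$, \eqref{streq} yields $d(re^i)=4r^2e^{0i}+2r^2e^{jk}$, and therefore
\[
d\gamma_i=12r^2e^{0i}+6r^2e^{jk},\qquad d\beta_i=4r^2\omega_i-d(re^i)=2r^2e^{jk}.
\]
Still on $H$, the curvature forms are
\begin{align*}
R(\cdot,\cdot,e_0,e_i)&=d\gamma_i+\beta_j\wedge\gamma_k-\beta_k\wedge\gamma_j=d\gamma_i-6r^2e^{jk}=12r^2e^{0i},\\
R(\cdot,\cdot,e_j,e_k)&=d\beta_i+\beta_j\wedge\beta_k+\gamma_j\wedge\gamma_k=(2+1+9)r^2e^{jk}=12r^2e^{jk}.
\end{align*}
In other words, $R(X,Y,Z,U)=12r^2\big[g(X,Z)g(Y,U)-g(Y,Z)g(X,U)\big]$. Taking traces we obtain $Ric=-36r^2g$ and $Scal=-144r^2$.
\end{proof}

\begin{proof}[Proof of part b)]
The standard structure is qc-Einstein with $S=2$, and its extended metric is the round one \cite{IMV}. Let $D$ be the Levi-Civita connection of this metric. Since $\nabla$ is metric and $T(A,X)$ is vertical, we have
\[
g(\nabla_XX-D_XX,A)=g(T(A,X),X)=0 .
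\]
The linear function $u=\re q_1$ satisfies $Ddu=-ug$, so $\nabla^2u(X,X)=-u\,g(X,X)$. Thus $h=\frac12(1+\varepsilon u)$ solves \eqref{hess} with $\lambda=-\frac12\varepsilon u$, and $\frac1{2h}\eta$ is qc-Einstein.

Up to sign, the Reeb fields are the products of the position vector with the imaginary units. Hence
\[
|\nabla u|^2=|du|^2-\sum_{s=1}^3du(\xi_s)^2=1-u^2-|\im q_1|^2=|q_2|^2 .
\]
Now \eqref{Sbar} gives $\bar S=2-\frac32\varepsilon^2|q_2|^2/(1+\varepsilon u)$, and multiplication by $24$ finishes the proof.
\end{proof}

The structure \eqref{example} also contradicts three corollaries drawn in \cite{IMV3} from its main theorem. Because of the term $2r^3\eta_{jk}$ in \eqref{streq}, the distribution $V$ is not integrable, and the fundamental 4-form $\sum_s\omega_s\wedge\omega_s=6\,e^{01}\wedge e^{23}$ is not closed. Moreover, $Scal$ vanishes nowhere, but it is not locally constant, so the structure is not locally qc-homothetic to a positive or negative 3-Sasakian one.

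\section{Proof of Theorem~\ref{t:const}}

In this section $M$ is a connected seven dimensional qc-Einstein manifold. We need two lemmas. The first is a special case of \cite[Theorem 3.1]{IV}, and the identities of the second occur in the proof of \cite[Lemma 3.1]{IMV3}. To keep the argument self-contained, we derive both from the first Bianchi identity
\begin{equation}\label{bianchi}
\sum_{(A,B,C)}R(A,B)C=\sum_{(A,B,C)}\big\{(\nabla_AT)(B,C)+T(T(A,B),C)\big\},
\end{equation}
in which the sums are cyclic.

\begin{lemma}\label{l:bracket}
We have $[\xi_i,\xi_j]_H=\frac16I_k\nabla S$ and $R(\xi_i,\xi_j)X=-\frac16I_k\nabla_X\nabla S$.
\end{lemma}

\begin{proof}
Put $E_k=-[\xi_i,\xi_j]_H$, so that $T(\xi_i,\xi_j)=-S\xi_k+E_k$ by \eqref{einstein}. By \eqref{der}, the tensor $\sum_s\omega_s\otimes\xi_s$ and the maps $\xi_i\wedge\xi_j\mapsto\xi_k\mapsto I_k$ are parallel. Since $T(\xi,X)=0$, it follows that $(\nabla_AT)(X,\cdot)=0$.

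The horizontal part of \eqref{bianchi} for the triple $(\xi_i,X,Y)$ is
\[
R(\xi_i,X,Y,Z)-R(\xi_i,Y,X,Z)=\Phi(X,Y,Z):=2\omega_k(X,Y)g(E_j,Z)-2\omega_j(X,Y)g(E_k,Z).
\]
As $R$ is skew-symmetric in its last two arguments, we get
\[
2R(\xi_i,X,Y,Z)=\Phi(X,Y,Z)-\Phi(Y,Z,X)+\Phi(Z,X,Y).
\]
Setting $Y=e_a$, $Z=I_se_a$ gives $8\rho_s(\xi_i,X)=2\Phi(X,e_a,I_se_a)-\Phi(e_a,I_se_a,X)$, that is,
\begin{equation}\label{rho1}
2\rho_s(\xi_i,X)=g\big(I_kI_sE_j-I_jI_sE_k-2\delta_{sk}E_j+2\delta_{sj}E_k,\ X\big).
\end{equation}

For the triple $(\xi_i,\xi_j,X)$, the identity \eqref{bianchi} is
\begin{equation}\label{b2}
R(\xi_i,\xi_j)X+R(\xi_j,X)\xi_i-R(\xi_i,X)\xi_j=(\nabla_XT)(\xi_i,\xi_j)+2\sum_{s=1}^3g(I_sE_k,X)\xi_s .
\end{equation}
The vertical part of $(\nabla_XT)(\xi_i,\xi_j)$ is $-dS(X)\xi_k$. In view of \eqref{Rxi}, the components of \eqref{b2} along $\xi_i$ and $\xi_k$ are
\begin{equation}\label{rho2}
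\rho_k(\xi_i,X)=g(I_iE_k,X),\qquad dS(X)=2\rho_i(\xi_i,X)+2\rho_j(\xi_j,X)+2g(I_kE_k,X).
\end{equation}

For $s=k$, formula \eqref{rho1} reads $2\rho_k(\xi_i,X)=-g(3E_j+I_iE_k,X)$. Comparing with the first equation of \eqref{rho2} we find $E_j=-I_iE_k$, that is, $I_jE_j=I_kE_k$. So $N=I_sE_s$ does not depend on $s$. For $s=i$, formula \eqref{rho1} now reads $\rho_i(\xi_i,X)=g(N,X)$, and the second equation of \eqref{rho2} becomes $\nabla S=6N$. Hence $E_k=-\frac16I_k\nabla S$, which is the first claim. With this value of $E_k$, the horizontal part of \eqref{b2} is the second claim.
\end{proof}

\begin{lemma}\label{l:hessian}
The differential $dS$ vanishes on $V$, and there is a function $f$ such that
\begin{equation}\label{system}
\nabla_A\nabla S=f\,[A]_H,\qquad df(A)=-2S\,g(\nabla S,A).
\end{equation}
Furthermore, the tensor \eqref{P} satisfies $P(X,Y)\nabla S=0$.
\end{lemma}

\begin{proof}
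Let $LX=\nabla_X\nabla S$. By Lemma~\ref{l:bracket} each $I_sL$ is skew-symmetric, which means that $L^*=I_sLI_s^{-1}$ for every $s$. Comparing $s=j$ with $s=k$ shows that $L$ commutes with $I_i$, and then $L^*=L$. The eigenspaces of $L$ are invariant under all $I_s$ and $H$ has rank four, so $L=f\cdot\mathrm{id}$ for some function $f$.

In particular $\nabla^2S$ is symmetric on $H$. By \eqref{ricci id}, $dS$ annihilates the vectors $T(X,Y)$, which span $V$. Since $\nabla$ preserves $V$ and $T(\xi,X)=0$, a second use of \eqref{ricci id} gives $\nabla^2S(\xi,X)=\nabla^2S(X,\xi)=0$. This proves the first equation of \eqref{system}. As $T(X,Y)$ is vertical, that equation implies
\begin{equation}\label{RS}
R(X,Y)\nabla S=df(X)Y-df(Y)X .
\end{equation}
The trace of \eqref{RS} is $6S\,dS(Y)=Ric(Y,\nabla S)=-3\,df(Y)$. So $f+S^2$ has zero horizontal gradient and is constant, which gives the second equation of \eqref{system}. Inserting it in \eqref{RS} we obtain $P(X,Y)\nabla S=0$.
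\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Part a) follows at once from the first formula of Lemma~\ref{l:bracket}.

For part b), suppose that $S$ is not constant. Along any curve, \eqref{system} is a homogeneous linear system of ordinary differential equations for the pair $(\nabla S,f)$. If $\nabla S$ vanished on a non-empty open set, then so would $f$, and both would vanish on all of $M$. Therefore $\nabla S\neq0$ on a dense set.

The endomorphism $P(X,Y)$ of $H$ is skew-symmetric, and by \eqref{einstein}
\[
g\big(P(X,Y)e_a,I_se_a\big)=4\rho_s(X,Y)+4S\omega_s(X,Y)=0 .
\]
Hence it commutes with every $I_s$. It annihilates $\nabla S$ by Lemma~\ref{l:hessian}, so it annihilates $I_1\nabla S$, $I_2\nabla S$ and $I_3\nabla S$ as well. These four vectors span $H$ on a dense set. Thus $P=0$ on $M$, and $W^{qc}=0$ by \eqref{Wqc}.
\end{proof}

\section{The qc-conformally flat case}\label{s:flat}

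On $\QH$ the Biquard connection makes the left-invariant vector fields parallel, $S=0$, and the Reeb fields commute with all left-invariant fields \cite{IMV}. In this section $X,Y$ and $e_a$ are left-invariant. We identify $X$ with the quaternion $dq(X)$. Then $g$ is the Euclidean metric, and $\tilde\Theta(X)=0$ gives $dw(X)=-2\im(X\bar q)$, so that $dp(X)=2X\bar q$. At each point the rows
\[
z=(1,q,p),\qquad v=(0,1,2\bar q),\qquad m=(0,0,1)
\]
form a basis of the left vector space $\mathbb H^3$, and
\begin{equation}\label{frame}
dz(X)=X\cdot v,\qquad dv(X)=2\bar X\cdot m .
\end{equation}

We begin with a prolongation argument of the usual kind.

\begin{lemma}\label{l:dim}
On a connected open subset of $\QH$, the real solutions of \eqref{hess} form a vector space of dimension at most $14$.
\end{lemma}

\begin{proof}
Let $h$ be a solution with factor $\lambda$, and write $h_s=\xi_sh$, $\lambda_s=\xi_s\lambda$. By \eqref{hess} and \eqref{ricci id},
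\begin{equation}\label{XYh}
XYh=\lambda\,g(X,Y)-\sum_{s=1}^3h_s\,\omega_s(X,Y).
\end{equation}
Take $|X|=1$ and $Y=I_iX$. Then $[X,Y]=-2\xi_i$, $XXh=\lambda$ and $YXh=h_i=-XYh$. Therefore $-2Xh_i=[X,Y]Xh=Xh_i-Y\lambda$, that is,
\begin{equation}\label{Ylambda}
Y\lambda=3Xh_i .
\end{equation}
The function $h_i$ is itself a solution, with factor $\lambda_i$. Applying $Y$ to \eqref{Ylambda} we get $YY\lambda=3\xi_ih_i$, and here $Y$ is an arbitrary unit vector. So $\lambda$ is a solution too, with factor $\mu=3\xi_ih_i$. Applying $X$ to \eqref{Ylambda} we now get $-\lambda_i=3\lambda_i$, so $\lambda_i=0$. Equation \eqref{Ylambda} for the solution $\lambda$ then shows that $\mu$ is constant.

Suppose that the fourteen functions $\mu$, $e_a\lambda$, $\lambda$, $h_s$, $e_ah$, $h$ vanish at one point. Take them in this order, and use \eqref{XYh} for $\lambda$, then \eqref{Ylambda}, then \eqref{XYh} for $h$. Each function in turn has zero horizontal gradient and so vanishes identically. Hence $h=0$.
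\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flat}]
Given a Hermitian matrix $K$, put $\lc x,y\rc=xKy^*$ for rows $x,y\in\mathbb H^3$. By \eqref{frame}, the function $h=\lc z,z\rc$ satisfies
\begin{equation}\label{dh}
dh(X)=2\re\big(X\cdot\lc v,z\rc\big),\qquad \nabla^2h(X,X)=\big(4\re\lc m,z\rc+2\lc v,v\rc\big)|X|^2 ,
\end{equation}
so it solves \eqref{hess}. Among these functions are $1$, the twelve real components of $q$, $p$ and $\bar qp$, and $|p|^2$. These fourteen polynomials are linearly independent, as one sees by giving $q$ weight one and $w$ weight two. By Lemma~\ref{l:dim} they span the space of solutions, which proves a).

For b), let $h=\lc z,z\rc>0$ and define
\[
\tau=\lc v,v\rc-4\re\lc m,z\rc,\qquad \zeta=v-h^{-1}\lc v,z\rc\, z .
\]
Expanding the first expression gives $\tau=K_{22}-4\re K_{31}$, a constant. The row $\zeta$ is non-zero and $\lc\zeta,z\rc=0$. From \eqref{Sbar} and \eqref{dh} we obtain
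\begin{equation}\label{Szeta}
\bar S=16\re\lc m,z\rc+8\lc v,v\rc-12h^{-1}|\lc v,z\rc|^2=12\lc\zeta,\zeta\rc-4\tau .
\end{equation}

If $h=|z\ell|^2$ for a constant column $\ell=(\ell_1,\ell_2,\ell_3)^t$, take $K=\ell\ell^*$. Then $\lc\zeta,z\rc=0$ forces $\zeta\ell=0$, and $\bar S=-4\tau$ is constant.

Conversely, let $\bar S$ be constant. Consider the matrix $J$ whose only non-zero entries are $J_{22}=1$ and $J_{13}=J_{31}=-\frac12$. We have $zJz^*=|q|^2-\re p=0$. So adding $\kappa J$ to $K$, with $\kappa\in\mathbb R$, leaves $h$ unchanged and adds $3\kappa$ to $\tau$. We may therefore assume that $\bar S=-4\tau$, which by \eqref{Szeta} means $\lc\zeta,\zeta\rc=0$. Then $\zeta$ is orthogonal to both $z$ and $v$.

By \eqref{frame}, $d\zeta(X)\equiv2\bar X\cdot m$ modulo the span of $z$ and $v$. Differentiating $\lc\zeta,\zeta\rc=0$ thus gives $\re(\bar X\cdot\lc m,\zeta\rc)=0$ for all $X$. Hence $\zeta$ is orthogonal to $m$ as well, and $\zeta K=0$ identically. It follows that $d\zeta(X)K=0$. For $X\ne0$ the rows $\zeta$ and $d\zeta(X)$ are linearly independent, so $K$ has rank at most one. Since $h>0$, we conclude that $K=\ell\ell^*$ for some column $\ell$, and $h=|z\ell|^2$.
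\end{proof}

\begin{cor}\label{c:all}
A connected seven dimensional qc-Einstein manifold has non-constant qc-scalar curvature if and only if it is locally isomorphic to structures $\frac1{2h}\tilde\Theta$, where $h=zKz^*$ is not of the form $|\ell_1+q\ell_2+p\ell_3|^2$.
\end{cor}

\begin{proof}
If $S$ is not constant, then by the proof of Theorem~\ref{t:const} the manifold is locally qc-conformally flat and $S$ is not constant on any open set. Both implications now follow from Theorem~\ref{t:flat}.
\end{proof}

For instance, $h=\re q$ on the half-space $\re q>0$ gives $\bar S=-3/\re q$. After a change of coordinates with $2\re q=r^{-2}$, this is the structure \eqref{example}, so \eqref{Sbar} confirms independently the value $S=-6r^2$ found above. An example on the whole group is
\begin{equation}\label{global}
h=1+|q|^2,\qquad \bar S=\frac{12}{1+|q|^2}-4 .
\end{equation}

We can now say precisely where the proof in \cite{IMV3} fails. Having established conformal flatness, it refers to the proof of \cite[Theorem 1.1]{IMV} to conclude that the conformal factor equals
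\[
c_0\Big[\big(\sigma+|q+q_0|^2\big)^2+|w+w_0+2\im q_0\bar q|^2\Big]=c_0\,\big|(\sigma+|q_0|^2-w_0)+2q\bar q_0+p\big|^2
\]
for some $c_0>0$, $\sigma\in\mathbb R$ and $(q_0,w_0)\in\QH$. These are exactly the functions of Theorem~\ref{t:flat} b) with $\ell_3\neq0$. In dimensions above seven, the qc-Einstein condition imposes on $h$ a second, non-linear equation, which comes from the second component of the torsion endomorphism \cite[Section 5]{IMV}. In dimension seven that component is identically zero, and only the linear equation \eqref{hess} remains. As \eqref{global} shows, the seven dimensional case of \cite[Theorem 1.1]{IMV} itself needs the additional hypothesis that the qc-scalar curvature is constant. In applications to the qc Yamabe problem this hypothesis holds by assumption, and Theorem~\ref{t:flat} b) supplies the required classification.

\end{document}
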